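# A seating proof that optimal exact-repair MDS codes exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suh and Ramchandran showed that, for all $k\le d<n$, there are $(n,k)$ MDS codes in which any node can be rebuilt exactly from any $d$ others, with bandwidth approaching the cut-set bound. We prove this in three short paragraphs and meet the bound exactly. The only fact used is that a polynomial of degree less than $d$ is determined by $d$ of its values. The nodes share $n+d-k$ evaluation points and occupy them in every possible way. The same code also repairs several simultaneous failures optimally.

## 1. The theorem and earlier proofs

Let $F$ be a finite field. An **$(n,k,\ell)$ MDS array code** linearly encodes a file of $k\ell$ symbols of $F$ onto $n$ nodes. Each node stores $\ell$ symbols, and any $k$ nodes determine the file. The number $\ell$ is the *sub-packetization*.

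To repair a failed node, each of $d$ surviving *helpers* sends a function of its own contents. The repair is *exact* if these messages determine the lost contents. The cut-set bound of Dimakis et al. [1] says that at least $d\ell/(d-k+1)$ symbols must be sent in total.

**Theorem 1.** *Let $1\le k\le d\le n-1$ and $|F|\ge n+d-k$, and put $\ell=(n+d-k)!/(d-k)!$. There is an $(n,k,\ell)$ MDS array code over $F$ in which every node can be repaired exactly from every set of $d$ other nodes, with each helper sending $\ell/(d-k+1)$ linear combinations of its symbols.*

With file size $\mathcal M=k\ell$, the storage per node and the repair bandwidth are
$$(\alpha,\gamma)=\Big(\frac{\mathcal M}{k},\ \frac{\mathcal M}{k}\cdot\frac{d}{d-k+1}\Big).$$
Theorem 1 therefore contains the main theorem of Suh and Ramchandran [2] at full strength. It covers all admissible parameters, all failed nodes and all helper sets. The contents of any $k$ chosen nodes can be declared to be the file, so the code may also be taken to be systematic.

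### Earlier proofs

Write $s=d-k+1$.

The proof in [2] uses asymptotic interference alignment and the Schwartz–Zippel lemma, and it reaches the bound only as $\ell\to\infty$. Cadambe, Jafar and Maleki found this approach independently; see the joint paper [3].

Rashmi, Shah and Kumar [4] met the bound exactly for $d\ge 2k-2$. For general $d$ over large fields, it was met by Rawat, Koyluoglu and Vishwanath [5] and, for systematic nodes, by Goparaju, Fazeli and Vardy [6].

The simplest complete proof that I know is the diagonal construction of Ye and Barg [7, Section IV]. It is explicit, with $\ell=s^n$ and $|F|\ge sn$. Other constructions improve the field size, the amount of data read or the sub-packetization, with more involved proofs. They include the second family in [7] and the codes in [8, 9, 10]. The smallest sub-packetization among these is $s^{\lceil n/(s+1)\rceil}$ [9]. Optimal codes can also be obtained by repeatedly transforming a scalar MDS code [11, 12].

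### What is new

The contribution is the code in Section 2 and its proof, which to my knowledge are new. From Ye and Barg I keep one idea: vary the evaluation points from stripe to stripe, and let each helper add up the stripes that differ only at the failed node.

The change is that all nodes draw their points from **one shared pool with exactly $d-k$ spare points**, and each stripe is a polynomial that vanishes on its spare points. The helpers' messages and the lost symbols are then simply the values of one polynomial. Section 3 compares the two proofs.

Section 4 gives two by-products: optimal repair of several nodes by the unchanged code, and a single code for all numbers of failures and helpers with $\ell=(2n-k-1)!$. Neither is needed for Theorem 1.

## 2. Proof of Theorem 1

**The code.** Fix a set $S\subseteq F$ of $n+d-k$ points. A *seating* is a tuple $a=(a_1,\dots,a_n)$ of distinct points of $S$. We say that node $j$ sits at $a_j$, and that the other $d-k$ points are *vacant*. There are $\ell$ seatings. The file consists of one polynomial $f_a\in F[x]$ for each seating $a$, of degree less than $d$ and vanishing at the vacant points of $a$. Node $j$ stores the $\ell$ values $f_a(a_j)$.

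**Any $k$ nodes determine the file.** Each $f_a$ is the product of $d-k$ prescribed linear factors and an arbitrary polynomial of degree less than $k$, so the file has $k\ell$ free symbols. Any $k$ nodes hold $k$ values of $f_a$. Together with its $d-k$ prescribed zeros, these make $d$ values, which determine $f_a$.

**Any $d$ helpers repair node $i$.** Put two seatings in the same *$i$-class* if they differ only in where node $i$ sits. The other nodes leave $d-k+1$ points for node $i$, so there are $\ell/(d-k+1)$ classes. For a class $K$, let
$$g=\sum_{a\in K}f_a .$$
A helper sits at the same point throughout $K$, so the sum of its symbols over $K$ is the value of $g$ at that point. It sends this one symbol for each class. Since $\deg g<d$, the $d$ helpers' values determine $g$. For each $a\in K$, the point $a_i$ is vacant in every other seating of $K$. Hence
$$g(a_i)=f_a(a_i),$$
which is the lost symbol. ∎

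### Example

Take $(n,k,d)=(6,3,4)$, the running example of [2], with $S=F=\mathbb F_7$. Suppose node 1 fails. Consider the class in which nodes $2,\dots,6$ sit at the points $2,\dots,6$. Each row below lists the values of a polynomial of degree at most 3, and node $j$ stores $u_j$ and $v_j$.

| point | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| node 1 sits at 0 | $u_1$ | $0$ | $u_2$ | $u_3$ | $u_4$ | $u_5$ | $u_6$ |
| node 1 sits at 1 | $0$ | $v_1$ | $v_2$ | $v_3$ | $v_4$ | $v_5$ | $v_6$ |
| sum $g$ | $u_1$ | $v_1$ | $u_2+v_2$ | $u_3+v_3$ | $u_4+v_4$ | $u_5+v_5$ | $u_6+v_6$ |

Any four of the last five entries of the bottom row determine that row. Its first two entries are the lost symbols.

### Remarks

1. The polynomials can be replaced by the codewords of any linear $[n+d-k,d]$ MDS code with coordinate set $S$. The codewords vanishing at $d-k$ given coordinates form a space of dimension $k$, and the rest of the proof is unchanged. So the only algebraic input is the existence of ordinary MDS codes.

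2. A helper uses only additions, and its message does not depend on which other helpers take part.

## 3. Comparison with the Ye–Barg proof

Ye and Barg give node $j$ its own $s$ points $\lambda_{j,0},\dots,\lambda_{j,s-1}$, with all $sn$ points distinct. For each $a\in\{0,\dots,s-1\}^n$, they define the stripe $(c_{1,a},\dots,c_{n,a})$ by the parity checks
$$\sum_{j=1}^n\lambda_{j,a_j}^t\,c_{j,a}=0,\qquad 0\le t<n-k .$$
To repair node $i$, they sum these checks over the $i$th digit. Let $a(i,u)$ be $a$ with that digit set to $u$, and let $\mu_j=\sum_u c_{j,a(i,u)}$. The result is the system
$$\sum_{u=0}^{s-1}\lambda_{i,u}^t\,c_{i,a(i,u)}+\sum_{j\ne i}\lambda_{j,a_j}^t\,\mu_j=0,\qquad 0\le t<n-k. \tag{$*$}$$
Its unknowns are the $s$ lost symbols and the sums $\mu_j$ at the $n-1-d$ survivors that do not help.

The published proof eliminates the lost symbols with an annihilating polynomial. It then identifies $(\mu_j)_{j\neq i}$ as a word of a second generalized Reed–Solomon code, decodes that word, and solves a Vandermonde system. This can be shortened by counting $s+(n-1-d)=n-k$ unknowns in $(*)$ and inverting a single Vandermonde matrix. The table compares Section 2 with this shortened version.

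| | Ye–Barg, shortened | Section 2 |
|---|---|---|
| Stored symbols | solutions of parity-check systems | values of polynomials |
| Relation used for repair | the derived system $(*)$ | $\deg g<d$ |
| Survivors that do not help | extra unknowns, counted against the equations | never appear |
| Lost symbols | found by solving $(*)$ | values of $g$ |
| Evaluation points | $s$ private points per node | one set of $n+s-1$ points |

The two arguments are related, and interpolation is of course equivalent to Vandermonde invertibility. What disappears is the work of reducing repair to that fact. In [7], the stripes being added belong to different codes, so the relation satisfied by their sum must be derived. Here all the stripes and their sums lie in one code from the start. Within a class, every point of $S$ either is a survivor's seat or displays a lost symbol.

The price is a larger sub-packetization, $s(s+1)\cdots(s+n-1)$ instead of $s^n$. The theorem of [2] places no bound on this quantity.

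## 4. Two by-products

### Several failures

Suppose $h$ nodes fail, where $1\le h\le n-d$. In *cooperative repair*, each replacement node first downloads from $d$ survivors, and the replacement nodes then exchange messages. The total traffic is at least
$$\frac{h(d+h-1)\,\ell}{d-k+h}$$
symbols [13, 14].

Ye and Barg first attained this bound for all parameters with a separate construction [14]. Smaller codes appear in [15, 16]. Our code needs no modification, because the denominator $d-k+h$ is exactly the number of points that the survivors leave free. The two-round pattern below follows [14, 15].

**Theorem 2.** *In the code of Section 2, any $h\le n-d$ failed nodes can be repaired cooperatively. Each replacement node receives $\ell/(d-k+h)$ symbols from each of any $d$ survivors, and the same number from each other replacement node.*

*Proof.* Let $E$ be the set of failed nodes. Split the seatings into blocks according to where the survivors sit, and treat each block $B$ separately.

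The survivors leave $d-k+h$ points free. Mark one of them, $p$. Let $B_0$ be the set of seatings in $B$ where $p$ is vacant. For $i\in E$, let $B_i$ be the set where node $i$ sits at $p$. These sets partition $B$. By symmetry among the free points, $|B_i|=|B|/(d-k+h)$ for each $i\in E$.

For $i\in E$ and $a\in B_i$, let $K_a$ be the $i$-class of $a$, and let $g_a=\sum_{b\in K_a}f_b$. Every member of $K_a$ other than $a$ lies in $B_0$. Conversely, every seating in $B_0$ lies in $K_a$ for some $a\in B_i$, obtained by moving node $i$ to $p$.

*Round 1.* Each node $i\in E$ runs the repair of Section 2 on the classes $K_a$ with $a\in B_i$. This costs $|B_i|$ symbols per helper. Node $i$ learns these polynomials $g_a$, and hence its own symbols on $B_i\cup B_0$.

*Round 2.* For each $j\in E\setminus\{i\}$ and each $a\in B_i$, node $i$ sends node $j$ the value
$$g_a(a_j)=f_a(a_j)+\sum_{b\in K_a\setminus\{a\}}f_b(b_j).$$
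The terms of the last sum are symbols of node $j$ on $B_0$, which it learned in Round 1. Subtracting them gives $f_a(a_j)$. So node $j$ obtains its symbols on every remaining $B_i$.

Each link carries $|B|/(d-k+h)$ symbols for the block $B$. Summing over the blocks proves the theorem. ∎

If all the replacement nodes use the same helpers, then Round 1 alone lets a central site rebuild them from $hd\ell/(d-k+h)$ symbols. This meets the cut-set bound for centralized repair [3].

### All numbers of helpers at once

**Theorem 3.** *Let $1\le k<n$, $N=2n-k-1$ and $|F|\ge N$. There is one $(n,k,N!)$ MDS array code over $F$ that has the repair property of Theorem 2 for all $h\ge1$ and $d$ with $k\le d\le n-h$.*

*Proof.* Fix a totally ordered set $S\subseteq F$ of size $N$. For each arrangement $a=(a_1,\dots,a_N)$ of all the points of $S$, the file contains a polynomial $f_a$ of degree less than $n-1$ that vanishes at $a_{n+1},\dots,a_N$. Node $j\le n$ stores $f_a(a_j)$. This is $(n-k-1)!$ independent copies of the code of Section 2 with $d=n-1$, so it is MDS.

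For a given $d$ we use the standard shortening device [4]. Put $e=n-1-d$, so that $N=(n+e)+(d-k)$. Add dummy nodes $j=n+1,\dots,n+e$, which store the values $f_a(a_j)=0$.

Sort the arrangements into $(d-k)!$ families by the relative order of their last $d-k$ entries. Within a family, each seating of the $n+e$ nodes occurs exactly once as $(a_1,\dots,a_{n+e})$. Its polynomial has degree less than $n-1=d+e$ and vanishes at its vacant points. So each family is a valid file for the code of Section 2 with parameters $(n+e,k+e,d+e)$.

Apply Theorem 2 to each family, using the $d$ real helpers and the $e$ dummies. The dummies' messages are zero and need not be sent. Every real link carries a fraction $1/(d-k+h)$ of a node's size. ∎

For comparison, the codes of [7] that are optimal for all $(h,d)$ under centralized repair have $\ell=\operatorname{lcm}(1,\dots,n-k)^n$. At any fixed rate $0<k/n<1$, this is $e^{\Theta(n^2)}$. Theorem 3 gives $\ell=e^{O(n\log n)}$ and also covers cooperative repair.
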